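# Beating Factor 2 for File Transfer Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** File Transfer Scheduling, introduced by Coffman, Garey, Johnson, and LaPaugh (1985), asks for a shortest non-preemptive schedule of the edges of a graph in which each vertex has a limited number of ports. They gave a $2.5$-approximation, and greedy scheduling gives $2$ when every vertex has one port. We give a randomized approximation algorithm whose ratio is an absolute constant below $2$, for all graphs, edge lengths, and numbers of ports.

## 1 Introduction

Consider a storage system that must move files between its servers before it can resume service. A transfer occupies both the sender and the receiver, and cannot be interrupted. Each server can take part in only a few transfers at once. How quickly can all the files be moved?

**File Transfer Scheduling.** Coffman et al. (1985) modeled this question with a loopless multigraph. Each edge $e$ has a length $p_e>0$, and each vertex $v$ has $k_v\ge1$ ports. A schedule gives each edge a time interval of length $p_e$, so that at most $k_v$ edges at $v$ run at any moment. We want to minimize the makespan.

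An instance is *single-port* if every $k_v$ is $1$. The *load* of a vertex is the total length of its edges. The maximum load $\Delta$ is a lower bound on the makespan of a single-port instance.

**Connection to Edge Coloring and Open Shop.** With unit lengths, the single-port problem is edge coloring, so a ratio below $4/3$ is NP-hard (Holyer, 1981). On bipartite graphs, it is the open shop problem. General graphs add an obstruction from odd cycles: a triangle with equal lengths needs makespan $3\Delta/2$, even with preemption.

### 1.1 Previous Approaches Using List Scheduling

List scheduling starts an edge whenever both endpoints have a free port. Coffman et al. (1985) showed that it is a $3$-approximation, and a $2.5$-approximation if longer edges have priority. The latter is the ratio recorded in the compendium of Crescenzi and Kann.

For one port, the analysis is short. Until an edge $uv$ starts, $u$ or $v$ is busy, so the edge finishes by time $2\Delta$. For open shops, this argument is due to Racsmány (see Bárány and Fiala, 1982). Distributing each vertex's edges among its ports in advance extends the ratio to $2+\eta$ for arbitrary ports and any $\eta>0$ (Section 2.1). Hence the real barrier is $2$. We know of no better ratio for general graphs.

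### 1.2 Our Results and Techniques

**Theorem 1.** *There is an absolute constant $\varepsilon>0$ such that every single-port instance has a schedule of makespan at most $(2-\varepsilon)\Delta$. A randomized algorithm always finds one, in expected polynomial time.*

**Corollary 2.** *File Transfer Scheduling with arbitrary ports has a $(2-\varepsilon/2)$-approximation that runs in expected polynomial time.*

Our $\varepsilon$ is extremely small, and we do not compute it. By the triangle example, Theorem 1 cannot hold with $\varepsilon>1/2$.

| Algorithm | Ports | Ratio |
|---|---|---|
| **This work** | arbitrary | $2-\varepsilon/2$ |
| List scheduling | one | $2$ |
| List scheduling after distributing edges among ports | arbitrary | $2+\eta$ |
| Decreasing list scheduling (Coffman et al., 1985) | arbitrary | $2.5$ |

**A Window in the Middle.** The bound $2\Delta$ is tight only if the endpoints of some edge are almost never busy together. We plan a short window in the middle of the schedule, in which every vertex is busy more than half of the time, and fill in the rest greedily. Planning one window costs the greedy analysis nothing.

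**Paths and Triangles.** Long edges can stick out of the window on both sides. We can therefore use five-vertex paths where no perfect matching exists. Triangles need a second device, which places one of their edges at the very start of the schedule.

**Pairing and Borrowing.** The remaining vertices must be kept busy by short edges. Most of them are paired with vertices that use edges of similar length. The others borrow idle time from their neighbors. A version of the local lemma makes the random choices work at all vertices simultaneously.

## 2 Preliminaries

For a vector $y$ on the edges, we write $y(v)=\sum_{e\ni v}y_e$. It is a *fractional matching* if $y\ge0$ and $y(v)\le1$ for all $v$. Two time intervals that share only an endpoint do not conflict.

### 2.1 Reductions and Notation

*Proof of Corollary 2.* An optimal schedule runs the edges at $v$ on $k_v$ identical ports within time $\mathrm{OPT}$. Makespan minimization on identical machines has a polynomial-time approximation scheme (Hochbaum and Shmoys, 1987). So we can partition these edges into $k_v$ sets, each of total length at most $(1+\varepsilon/4)\mathrm{OPT}$. Do this at every vertex, and make each set a single-port vertex. Theorem 1 gives makespan at most $(2-\varepsilon)(1+\varepsilon/4)\mathrm{OPT}\le(2-\varepsilon/2)\mathrm{OPT}$. ∎

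From now on, every vertex has one port. Merge parallel edges, to be run back to back, so that the graph is simple. Take two copies of the graph, and join the two copies of each vertex of load below $\Delta$ by an edge that makes up the difference. Then rescale so that **every vertex has load exactly $L$**, a large constant.

We will schedule all edges in the *horizon* $H=[-L,\,L-\frac12]$, which proves Theorem 1 with $\varepsilon=1/(4L)$. The *window* is $W=[-50,50]$. An edge is *long* if $p_e\ge100$, and *short* otherwise. Let $x_e=p_e/L$, so that $x(v)=1$.

All other constants are fixed before $L$. The notation $O(\cdot)$ may depend on them. The notation $o(1)$ means a bound that tends to $0$ as $L\to\infty$, uniformly over all instances and vertices.

### 2.2 Rounding Tools

We prove the next four statements in Appendix A. The first is the iterated rounding argument of Beck and Fiala (1981).

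**Fact 3.** *Suppose each of a set of items is fractionally assigned to options, with total at most $1$. Each option uses at most two resources, each by an amount in $[0,a]$. Then we can give each item at most one option from its support, changing the use of every resource by at most $4a$.*

The second adapts the stratified local lemma argument of Harvey (2013).

**Lemma 4.** *Fix $D$, and let $\delta$ be sufficiently small in terms of $D$. Consider independent random variables and a finite family of sums $S=\sum_t\omega_tf_t$. Here $0<\omega_t\le\delta$, and $f_t\in[0,1]$ is determined by at most $D$ variables. Suppose each variable affects at most $D$ terms of any one sum, and terms of total weight at most $\delta^{-D}$ over all sums. Then in expected polynomial time we can find an outcome in which every sum satisfies*
$$|S-\mathbf E S|\le\delta^{1/8}\sum_t\omega_t+4\sqrt{\max_t\omega_t}\,.$$

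Call a nonnegative matrix $(\omega_{vu})$ *diffuse* if its row and column sums are $O(1)$ and its entries are $O(1/L)$. Suppose each $f_u\in[0,1]$ depends on $O(1)$ variables, and each variable affects $O(1)$ of the $f_u$. For any $O(1)$ diffuse matrices, Lemma 4 gives an outcome in which every sum $\sum_u\omega_{vu}f_u$ is within $o(1)$ of its expectation. We use the lemma in this form outside the appendix.

**Lemma 5.** *Let $y$ be a fractional matching in a bipartite graph. Given $O(1)$ diffuse matrices, we can find a matching in the support of $y$ that covers every $u$ with $y(u)=1$, such that every row of every matrix satisfies*
$$\Big|\sum_u\omega_{vu}\big(\mathbf 1[u\text{ is covered}]-y(u)\big)\Big|=o(1).$$

**Lemma 6.** *There are constants $\tau\in(0,10^{-3})$ and $\Lambda$ with the following property. Consider a simple bipartite graph whose edge lengths are at most $2\tau$ and whose length ratios are powers of $4$. Suppose it has a fractional matching with $y_e\le p_e/\Lambda$ for all $e$ and $y(v)\ge1-10^{-5}$ for all $v$. Then we can schedule some of its edges in an interval of length $51$ so that every vertex is busy for at least $50.9$.*

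## 3 Special Case of a Cover by Long Edges

This section proves Theorem 1 when the long edges support a fractional perfect matching. Its constructions are reused in the general case.

### 3.1 Seeds and Greedy Completion

A *seed* is a feasible schedule of some of the edges within $H$, in which every edge is of one of two kinds. A *central* edge meets $W$. An *early* edge starts at time $-L$. A seed is *good* if every vertex

1. is busy for more than $50.5$ in $W$, or
2. is busy for at least $50$ in $W$, and throughout $[-L,-L+100]$.

**Lemma 7.** *A good seed extends in polynomial time to a schedule of all edges within $H$.*

*Proof.* Sweep through $H$ from left to right. Start an unscheduled edge whenever its whole interval lies in $H$ and conflicts with no edge placed so far.

Suppose $e=uv$ is never started. The union of $W$ and the central edges at $u$ and $v$ is an interval $[\alpha,\beta]$. At every time in $[\alpha,\beta]\setminus W$, one of $u,v$ is busy.

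Now consider a time $t$ in $[-L,\alpha-p_e]$ or $[\beta,L-\frac12-p_e]$. No central edge prevents $e$ from starting at $t$. So the edge that prevents it has already started, and again one of $u,v$ is busy at $t$.

Thus, outside $W$, at least one of $u,v$ is busy for total time at least $2L-100.5-2p_e$. Their busy times sum to at most $2L-2p_e$. Therefore
$$(\text{busy time of }u\text{ in }W)+(\text{busy time of }v\text{ in }W)+(\text{time both are busy outside }W)\le100.5.$$
This contradicts goodness, whichever conditions $u$ and $v$ satisfy. ∎

### 3.2 Edges, Paths, and Triangles

We place three kinds of *pieces*, each made of long edges.

- **Edge.** Start it at time $-1$, or end it at time $1$. Both endpoints are busy for $51$ in $W$.
- **Path $v_1v_2v_3v_4v_5$.** End $v_1v_2$ at time $1$, and start $v_4v_5$ at time $-1$. Start $v_2v_3$ at time $1$, and end $v_3v_4$ at time $-1$. Every vertex is busy for at least $51$ in $W$.
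- **Triangle $v_1v_2v_3$ with apex $v_1$.** End $v_1v_2$ at time $0$, start $v_1v_3$ at time $0$, and start $v_2v_3$ at time $-L$. The apex is busy throughout $W$. The other two vertices satisfy condition 2.

All these intervals lie in $H$. Indeed, every edge has length at most $L$, and an edge adjacent to another long edge has length at most $L-100$. In a triangle, the early edge ends before $v_1v_2$ starts, because the load of $v_2$ is $L$.

A graph with a fractional perfect matching has a spanning subgraph of disjoint edges and odd cycles, by half-integrality. An odd cycle other than a triangle splits into one five-vertex path and some single edges. Placing these pieces gives a good seed, and Lemma 7 completes the special case.

### 3.3 Brief Discussion on the Window

**First Attempt: Planning the Start.** In a window at the start of the schedule, a vertex runs at most one long edge. Using only long edges, we would need a perfect matching. A tiny violation of Hall's condition rules this out.

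**Second Attempt: Planning the Middle.** A central window lets a vertex run two long edges, so paths can absorb such violations. In an isolated triangle, however, two vertices must share the window, and they cannot both exceed one half.

**Final Solution: Early Edges and Free Flanks.** The third edge of a triangle makes these half-busy vertices overlap with each other elsewhere. Moreover, most vertices of a piece are idle on one side of the window, and can lend this time to their neighbors.

We call a vertex *left-sided* if its own central edges lie in $(-\infty,1]$. Its *free flank* is then $[1,\infty)$. *Right-sided* vertices are defined symmetrically.

## 4 General Case

Take $\tau$ from Lemma 6, and set
$$N=\lceil100/\tau\rceil+3,\qquad\gamma=\frac1{10^4N},\qquad\zeta=\frac{\gamma^2}{200},\qquad K=\lceil1/\zeta\rceil .$$
A short edge is *tiny* if $p_e<\tau$, and *medium* otherwise. Let $\sigma_v$ be the sum of $x_e$ over the short edges at $v$. A vertex is *low* if $\sigma_v\le\gamma$, and *high* otherwise.

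### 4.1 Rounding the Long Edges

We first cover vertices by long edges, so that each $v$ is left uncovered about a $\sigma_v$ fraction of the time.

**Lemma 8.** *Given $O(1)$ diffuse matrices, we can find vertex-disjoint single edges, five-vertex paths, and odd cycles with fewer than $K$ vertices, all made of long edges, with the following properties. Let $F$ be the set of uncovered vertices, and let $B$ be the set of second and fourth vertices of the paths. Then $\sigma_u\ge\zeta$ for all $u\in F$, and every row of every matrix satisfies*

- **(a)** $\sum_{u\in F}\omega_{vu}\le(1+\gamma)\sum_u\omega_{vu}\sigma_u+o(1)$,
- **(b)** $\sum_{u\in F}\omega_{vu}\ge(1-\gamma)\sum_{u\text{ high}}\omega_{vu}\sigma_u-o(1)$,
- **(c)** $\sum_{u\in B}\omega_{vu}\le\gamma\sum_u\omega_{vu}+o(1)$.

*Proof.* **Step 1: A sparse fractional solution.** The vector $x$ shows that there is a $y\ge0$ on the long edges with $y(v)=1-\sigma_v$ for all $v$. Take an extreme such $y$. Its support has linearly independent incidence vectors, so each component has at most one cycle, and this cycle is odd.

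Copy $Ky$ to the bipartite double cover. By total unimodularity, we can round it to integers so that each entry and each vertex sum is rounded up or down. Average the two copies of each edge and divide by $K$. Now $y$ is a fractional matching whose entries are multiples of $1/(2K)$, and $|y(v)-(1-\sigma_v)|\le\zeta$.

Let $\Gamma$ be its support, which has maximum degree at most $2K$. Root each tree component. In the other components, orient the cycle cyclically and the remaining edges toward it. This gives every non-root vertex one *parent*.

Attach two auxiliary pendant edges to each $v$. The *reserve* edge has weight $\min\{\sigma_v,1-y(v)\}$ if $\sigma_v\ge\zeta$, and weight $0$ otherwise. The *defect* edge brings the sum at $v$ to exactly $1$. The reserve weight lies in $[\sigma_v-\zeta,\sigma_v]$, and the defect weight is at most $2\zeta$.

**Step 2: Removing the odd cycles.** We make one independent random choice for each cycle $C$.

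Suppose $|C|\ge K$. Choose $v$ uniformly from $K$ fixed vertices of $C$. Alternately decrease and increase the cycle weights by the same amount $t$, decreasing both edges at $v$, until some weight reaches $0$. Add $2t\le1$ to the defect weight of $v$. Each defect weight grows by at most $\zeta$ in expectation, and the choice affects only $K$ pendant weights.

Suppose $|C|<K$, and let $\alpha=2\min_{e\in C}y_e\le1$.

- With probability $\alpha$, declare $C$ a *cycle piece*. Give its edges weight $1/2$, and give all other edges at its vertices weight $0$.
- Otherwise, give the cycle edges weights $(y_e-\alpha/2)/(1-\alpha)$, and divide the other weights at its vertices by $1-\alpha$. Some cycle edge now has weight $0$.

Then proceed away from $C$. When the parent edge of a vertex changes from $w$ to $w'\neq w$, multiply its other edges by $(1-w')/(1-w)$. Vertex sums remain $1$, and all weights keep their expectations. In particular, an edge of weight $1$ never changes.

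This rescaling passes on a change without altering its total absolute size. So the pendant weights in the two outcomes differ by less than $K$ in total. Hence the effects of these choices on the rows of a diffuse matrix form a difference of two diffuse matrices. Lemma 4 therefore applies to both kinds of cycle, and we use it to fix the choices.

**Step 3: Rounding.** Outside the cycle pieces, the support is now a forest. Apply Lemma 5, with the matrices placed on the pendant vertices. Every original vertex is now on a cycle piece, matched along $\Gamma$, *reserved*, or *defective*. We regard the last two kinds as uncovered.

For any $O(1)$ diffuse matrices fixed after Step 1, we obtain the following, up to $o(1)$ in each row. The indicator that $u$ is reserved can be replaced by its initial reserve weight. The indicator that $u$ is defective can be replaced by a number that is at most $3\zeta$.

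**Step 4: Repairing the defects.** We return to the graph $\Gamma$ and the weights of Step 1. A *tip* is a low vertex with no children. A *stalk* is a low vertex with exactly one child, where this child has a tip as a child. Call tips and stalks *weak*.

A low vertex has $y(v)\ge1-2\gamma$. So a tip has a parent edge of weight at least $1-2\gamma$. The child edge of a stalk then has weight at most $2\gamma$, so a stalk has a parent edge of weight at least $1-4\gamma>1/2$. Thus every weak vertex has a parent, and **each vertex has at most one weak child**.

Mark all defective vertices. A vertex *takes* its parent by becoming matched to it. The parent's former partner, if any, becomes uncovered and marked. If the parent was on a cycle piece, we replace that piece by a perfect matching of its remaining vertices.

First let every marked uncovered tip take its parent. Then let every marked uncovered stalk do so. A displaced vertex is either a sibling of the taker, which is not weak, or its grandparent, which is not a tip. If the taker is a stalk, its parent has no tip child, so the grandparent is not a stalk either. Hence no weak vertex remains marked and uncovered.

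Each vertex with at least two children now selects two of them uniformly at random. Also fix a *first child* of every vertex that has children. Define the *probes* of a marked uncovered vertex $v$ as follows.

- If $v$ has at least two children, its probes are the two selected ones.
- If $v$ has exactly one child $a$, then $a$ is a probe. If $a$ is matched to a vertex $a'$ that has children, the first child $a''$ of $a'$ is also a probe.

A probe is never on a cycle piece, since its parent is not. A matched probe is matched to one of its own children. Apply the next two rules while possible. Each covers a marked uncovered vertex $v$ and marks no new vertex.

- If a probe other than $v$ is uncovered, augment along the edge to that child, or along $v\,a\,a'a''$.
- If $v$ has exactly one child $a$, matched to a high childless vertex $a'$, replace $aa'$ by $va$.

Each remaining marked uncovered vertex $v$ falls into one of four cases.

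1. It has at least two children. Then $v$, its two probes, and their partners form a five-vertex path with $v$ in the middle.
2. The probe $a''$ exists and differs from $v$. Then $v,a,a',a''$ and the partner of $a''$ form a five-vertex path.
3. The probe $a''$ equals $v$. Then $v,a,a'$ form a triangle.
4. The vertex $v$ is childless, or $a'$ is a tip. Since $v$ is not weak, it is high. We leave it uncovered.

These paths and triangles are disjoint. To see this, consider a matched edge between a vertex $c$ and its child. If the parent of $c$ is uncovered, only that parent can use the edge. If the parent of $c$ is matched, only the third ancestor of $c$ can use it. We output these pieces, the surviving cycle pieces, and the unused matched edges.

**Step 5: Counting the changes.** Call $u$ *touched* if one of the following holds, where "marked" means marked at any time.

- It was taken.
- It was marked and has at most one child.
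- It is a selected child of a marked vertex with at least two children.
- One of its three nearest ancestors was marked and has exactly one child.

By Step 4, every vertex of $B$ is touched, and so is every reserved vertex outside $F$. Every vertex of $F$ that is not reserved is touched and high. In particular, all $u\in F$ have $\sigma_u\ge\zeta$.

A vertex is taken only if its weak child is defective, or that child is a stalk whose tip grandchild is defective. So being taken is bounded by two defect indicators. A vertex is marked only if it is defective or a neighbor is taken. If it has $k$ children, being marked is therefore bounded by $2k+3$ defect indicators.

Average over the selections. Being touched is then bounded by a nonnegative combination of defect indicators with total coefficient at most
$$2+5+\max_{k\ge2}\tfrac2k(2k+3)+3\cdot5=29 .$$
The coefficients depend only on Step 1, and involve vertices at bounded distance in the bounded-degree graph $\Gamma$. Composing a diffuse matrix with them gives a diffuse matrix. We include these compositions, for each given matrix and for its restriction to high columns, in Steps 2 and 3. Finally, we fix the selections by Lemma 4.

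Thus, up to $o(1)$, touched vertices carry at most a $29\cdot3\zeta<\gamma^2/2$ fraction of each row, and of its restriction to high columns. This gives (c). It also gives (a) and (b), since $\gamma^2/2+\zeta<\gamma\sigma_u$ for every high $u$. ∎

### 4.2 Labels, Roles, and Requests

Apply Lemma 8 to the following three matrices. They are supported on short edges $e=uv$, and an entry is zero if a denominator involves a $\sigma$-value below $\zeta$:
$$\omega^{(1)}_{vu}=\frac{x_e}{\sigma_u\sigma_v},\qquad\omega^{(2)}_{uv}=\frac{x_e}{\sigma_v},\qquad\omega^{(3)}_{vu}=\frac{x_e}{\sigma_v}\big(\gamma+\mathbf 1[u\text{ is low}]\big).$$
All three are diffuse.

For a short edge $e=uv$ within $F$, let $x'_e=x_e/((1+2\gamma)\sigma_u\sigma_v)$. Set $x'_e=0$ on all other edges. For $v\in F$, let $\lambda_v$ be the fraction of $\sigma_v$ on edges to low vertices. Parts (a) and (b) for $\omega^{(1)}$ give
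$$1-\lambda_v-4\gamma\le x'(v)\le1 .\tag{1}$$

**Classes.** Round each short length $p_e$ up to the next number $\bar p_e=(i/1000)4^j$ with integers $j$ and $1000\le i<4000$. Then $\bar p_e\le1.001p_e$. Classify medium edges by $\bar p_e$, and tiny edges by $i$. There is a constant number $J$ of classes.

While the remaining edges of some class at some $v\in F$ have total $x'$-weight in $(0,\gamma/J)$, remove them and say that $v$ *owns* them. Each vertex owns weight at most $\gamma$. Let $q_v(s)$ be the remaining weight of class $s$ at $v$. It is either $0$ or at least $\gamma/J$.

**Borrowing Weights.** For $v\in F$ and a short edge $e=uv$, define
$$b_{vu}=\omega^{(3)}_{vu}+x'_e\,\mathbf 1[u\text{ owns }e],\qquad b_v=\sum_ub_{vu}\ge\gamma .$$
The total $b_v$ is $\gamma+\lambda_v$ plus the $x'$-weight of the edges at $v$ owned by its neighbors. We have
$$1-\sum_sq_v(s)\le5b_v,\qquad\sum_{v\in F}b_{vu}\le4\gamma,\qquad\sum_{u\in B}b_{vu}\le\gamma b_v+o(1).\tag{2}$$
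The first inequality follows from (1). For the second, part (a) for $\omega^{(2)}$ bounds the sum by
$$\big(\gamma+\mathbf 1[u\text{ is low}]\big)\big((1+\gamma)\sigma_u+o(1)\big)+\gamma\le4\gamma.$$
The third is part (c) for $\omega^{(3)}$.

In particular, both $(b_{vu})$ and the transpose of $(b_{vu}/b_v)$ are diffuse. Also, $b_{vu}=O(p_{uv}/L)$.

**Random Choices.** Make the following independent choices.

- Each edge piece chooses one of its two placements, each path chooses a direction, and each triangle chooses an ordering of its vertices. Each longer cycle chooses a five-vertex subpath, splits the rest into single edges, and makes the above choices for these pieces. All choices are uniform.
- Each $v\in F$ chooses a *label*, consisting of a class $s$, a side, and a bit. Each label of class $s$ has probability $q_v(s)/4$. With the remaining probability, $v$ is unlabeled.
- Each vertex chooses one of nine *roles* uniformly. One role is *single*. The other eight are the *blocks* $\pm[1+10k,\,11+10k]$ for $k=0,1,2,3$.

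The *sided* vertices are the endpoints of edge pieces, the ends of paths, the non-apex vertices of triangles, and the labeled vertices. The *open* vertices are the middle vertices of paths and the unlabeled vertices of $F$. All others are *blocked*.

Each vertex outside $B$ is sided or open with probability at least $3/5$. Conditioned on being sided, its side is uniform.

Consider a remaining edge $e=uv$ of class $s$. If its endpoints have labels of class $s$, with the same side and different bits, define
$$y_e=\frac{4x'_e}{q_u(s)\,q_v(s)} .$$
Set $y_e=0$ otherwise. The support of $y$ is bipartite, and $y_e=O(p_e/L)$.

**Plans.** By (2), the expected $b$-weight of the edges from $v\in F$ to unblocked vertices is at least $b_v/2$. So one of three categories has expected weight at least $b_v/6$. Before making the random choices, give $v$ the corresponding plan. A plan consists of *requests*, which are sets of edges at $v$.

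- **Tiny plan** (tiny edges to unblocked vertices). There is one request for each block $Q$. It contains the tiny edges to vertices of role $Q$ that are open, or are sided with $Q$ in their free flank.
- **Open plan** (medium edges to open vertices). There is one request. It contains the medium edges to open vertices of role single.
- **Flank plan** (medium edges to sided vertices). There are two requests. They contain the medium edges to left-sided and to right-sided vertices of role single, respectively.

**Lemma 9.** *We can fix the random choices so that:*

- **(a)** *$y(v)=1\pm o(1)$ for every labeled $v$;*
- **(b)** *every request of every $v\in F$ has $b$-weight at least $b_v/108-o(1)$;*
- **(c)** *for every $u$, the sum of $b_{vu}/b_v$ over unlabeled $v\in F$ is at most $20\gamma+o(1)$.*

*Proof.* For (a), use one sum for each vertex and each of its possible labels. Its expectation is $1$, and its weights are diffuse because every nonzero $q$-value is at least $\gamma/J$. In (b), the expectation is at least $(b_v/6)/18$. In (c), it is at most $5\cdot4\gamma$ by (2).

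The type, side, label, and role of a vertex depend on two choices, and each choice affects fewer than $K$ vertices. So Lemma 4 applies. ∎

### 4.3 Pairing and Borrowing

Place all pieces as in Section 3.2, but postpone the two edges at the middle vertex of each path.

**Pairing Labeled Vertices.** Scale $y$ so that $1-o(1)\le y(v)\le1$ at labeled vertices. Treat each class and side separately. We describe the right side; the left side is its mirror image.

For a tiny class, apply Lemma 6 with the rounded lengths on $[-1,50]$. Each vertex is busy for at least $50.9/1.001>50.8$.

For a medium class of rounded length $\bar p$, consider consecutive slots of length $\bar p$. The first starts at $-1$, and the last starts before $50$. There are $O(1)$ slots. In each slot, apply Lemma 5 to $y$, restricted to the surviving vertices and unused edges. Start the matched edges at the beginning of the slot. Uncovered vertices *drop out* and take no further part in pairing.

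In these applications of Lemma 5, use the matrices $(y_{uv})$, $(b_{vu})$, and the transpose of $(b_{vu}/b_v)$. Suppose all surviving vertices have $y$-sum at least $1-\eta$ before a slot. Then each loses at most $\eta+o(1)$ to dropouts, and $o(1)$ to the edge it used. By induction, $\eta=o(1)$ in every slot. So the dropouts have weight $o(1)$ in every row of these matrices.

A vertex that survives all slots is busy for at least $51/1.001>50.9$ in $W$. A dropout has completed some initial slots. They form a possibly empty subinterval of $W$, in which it is idle for at most $0.06$.

**Borrowers and Helpers.** The *borrowers* are the dropouts and the unlabeled vertices of $F$. The far endpoints of the edges in their requests are their *helpers*.

Remove from all requests the edges to dropouts and the edges already scheduled. The scheduled short edges at a vertex have total length $O(1)$, so their $b$-weight is $o(1)$. Hence every request of a borrower $v$ retains weight at least $b_v/120$. This remains true as more edges are scheduled below.

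Normalize the remaining $b$-weights of each request to a probability distribution $\pi$. Then $\pi(e)=O(p_e/L)$. A vertex is a helper in at most one request of any given borrower. By Lemma 9(c) and the bound on dropouts, the total $\pi$-weight that it receives is at most
$$120\cdot21\gamma=2520\gamma<\frac1{3N}.\tag{3}$$

**Tiny Requests.** Handle the blocks one at a time. For a block $Q$, consider the borrowers with the tiny plan whose role is not $Q$. None of them is a helper in $Q$.

Give each edge in their requests the fractional value $9\pi(e)/p_e\le1$, and round by Fact 3. Each borrower gets total length $9\pm4\tau$. By (3), each helper gets at most $0.1+4\tau$. List scheduling finishes these edges within the sum of these two loads, which is less than $10$. So they fit in $Q$.

Each borrower with the tiny plan uses at least seven blocks, and is thus busy for more than $62$ in $W$.

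**Medium Requests.** By (3), the weights $N\pi$ give each medium request total weight $N$, and each helper weight at most $1$. By bipartite integrality, we can give each medium request $N$ helpers, with no helper chosen twice.

Draw an arc from each borrower to each of its chosen helpers. In-degrees are at most $1$, so directed cycles are vertex-disjoint. Delete one arc from each cycle. The digraph is now acyclic, and every medium request retains at least $N-1\ge100/\tau+2$ helpers.

Process the borrowers with medium requests, and the middle vertices of paths, in topological order. When we reach $v$, we know whether another borrower runs an edge with $v$ as its helper. Call such an edge the *guest* of $v$. Define an interval $I_v$ as follows.

- If $v$ is a dropout, $I_v$ is the union of its completed slots.
- Otherwise, $I_v$ is its role if that is a block, and the interval of its guest if it has one.
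- If these rules give no interval, $I_v=\{0\}$.

We maintain that **$I_v$ meets $[-45,45]$**. This is immediate except for guests.

*Open plan.* Starting at the right end of $I_v$, run requested edges back to back while the current time is below $45$. Likewise, run edges leftward from the left end of $I_v$ while the current time is above $-45$.

Each of these edges meets $[-45,45]$. Only this plan gives guests to open vertices, so the invariant holds. The vertex $v$ is busy throughout $[-45,45]$, except in its block or in the small gaps of its completed slots. So it is busy for at least $80$ in $W$.

*Flank plan.* Let $[\alpha,\beta]$ be the smallest interval containing $I_v$ and $[-1,1]$. Starting at $\beta$, run edges to left-sided helpers back to back while the current time is below $50$. Symmetrically, run edges to right-sided helpers leftward from $\alpha$ while the current time is above $-50$. These edges lie in the helpers' free flanks.

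In $W$, the vertex $v$ is idle only within $[\alpha,\beta]$. Its idle time is at most $46$ if it has a guest, at most $42$ if $I_v$ is a block, and at most $3$ otherwise. So it is busy for at least $54$ in $W$.

*Middle vertices.* The middle vertex $v_3$ of a path follows the flank plan with its two postponed edges. It starts $v_2v_3$ at $\beta$ if $\beta<50$, and ends $v_3v_4$ at $\alpha$ if $\alpha>-50$. Each edge reaches past its end of $W$, so the same bound of $54$ holds.

**Cleanup.** A borrower with the tiny plan may have a guest or completed slots. Delete the edges from its own tiny requests that overlap that interval. At most two deleted edges extend outside the interval. The borrower therefore remains busy for more than $62-2\tau-0.06>61$ in $W$.

None of our bounds counts a tiny requested edge toward its helper. So these deletions harm no other vertex.

### 4.4 Proof of the $(2-\varepsilon)$-Approximation

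*Proof of Theorem 1.* We check that the schedule from Section 4.3 is a good seed.

**Feasibility.** Every scheduled edge is central, except for the early edges of triangles. Short central edges lie in $[-150,150]\subseteq H$. A postponed long edge has an endpoint in $W$ and length at most $L-100$, so it also lies in $H$.

No edge is scheduled twice. Requests omit edges already scheduled, and a medium edge chosen by both endpoints forms a directed cycle, which we broke.

A sided vertex other than a dropout helps only in its free flank, either with one guest or in one block. Likewise, the second and fourth vertices of a path run their postponed edges only on their unused side. Every borrower and middle vertex keeps its own edges out of the time in which it helps or is paired.

It remains to check the early edge of a triangle, of length $p$. It ends at $-L+p\le-100$, so it misses all blocks. A guest at either endpoint has length at most $L-p-100$, because that vertex has another long edge. The guest meets $W$, so it starts no earlier than $-L+p+50$.

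**Goodness.** The non-apex vertices of triangles satisfy condition 2 of Section 3.1. Borrowers and middle vertices are busy for at least $54$ in $W$. All other vertices of pieces are busy for at least $51$. Labeled vertices that do not drop out are busy for more than $50.8$.

By Lemma 7, all edges can be scheduled in $H$, whose length is $(2-\frac1{4L}\cdot2)L\le(2-\frac1{4L})L$. Every step is a linear program, a flow computation, a direct combinatorial procedure, or an application of the tools in Section 2.2. So the expected running time is polynomial. ∎

## 5 Further Related Work

Open shops have been studied more extensively than general networks; see the survey by Woeginger (2018). The preemptive optimum equals $\Delta$ (Gonzalez and Sahni, 1976). For a fixed number of machines, there is an approximation scheme (Sevastianov and Woeginger, 1998).

Three recent papers concern an unbounded number of machines. Cherniavskii et al. (2026) achieve the optimum when the maximum machine load is at least $23m$ times the longest operation, where $m$ is the number of machines. The preprint arXiv:2612.32663 gives the sharp bound for dense schedules conjectured by Chen and Strusevich, which tends to $2$. The preprint arXiv:2612.46012 raises the $5/4$ hardness of Williamson et al. (1997) to $4/3$.

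Egawa and Furuya (2015) studied spanning subgraphs made of single edges and five-vertex paths. We do not use their existence theorem, because Lemma 8 must also control which vertices are uncovered or blocked.

For minimizing sums of completion times in transfer graphs, see Gandhi et al. (2006a) and Rohwedder and Schnaars (2026).

## A Missing Proofs in Section 2

### A.1 Proof of Fact 3

Add a null option so that each item has total exactly $1$. Suppose $n>0$ variables are fractional. Keep one equation for each item with a fractional variable, and one for each resource with at least five fractional variables. There are at most $n/2+2n/5<n$ equations.

So we can move the fractional variables, preserving these equations, until one becomes integral. Repeat. The use of a resource changes only after it has at most four fractional variables left. ∎

### A.2 Proof of Lemma 4

We use the theorem of Moser and Tardos (2010). Suppose bad events $A$ have numbers $z_A\in(0,1)$ with $\Pr[A]\le z_A\prod_{A'}(1-z_{A'})$, where $A'$ ranges over the other events sharing a variable with $A$. Then resampling avoids all bad events after at most $\sum_Az_A/(1-z_A)$ resamplings in expectation.

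A term has *level* $i$ if its weight lies in $(4^{-i-1},4^{-i}]$. Only levels with $4^{-i-1}<\delta$ occur. In each sum, split the level-$i$ terms into groups of $2^i$ terms. The leftover terms of level $i$ have weight less than $2^{-i}$. Over all levels, they have weight at most $4\sqrt{\max_t\omega_t}$.

A group of level $i$ has weight at least $2^{-i}/4$. Its bad event is a deviation from its mean of more than $\delta^{1/8}2^{-i}/4$. Avoiding all bad events proves the lemma.

The group depends on at most $D2^i$ variables, each of which changes it by at most $D4^{-i}$. Put $\kappa=\delta^{1/4}/(16D^3)$ and $z_i=\exp(-\kappa2^i)$. By McDiarmid's inequality, the bad event has probability at most $2z_i^2$.

A variable affects at most $\delta^{-D}4^{i+1}\le4^{(D+1)(i+1)}$ groups of level $i$. Every level that occurs satisfies $\kappa2^i\ge2^{(i-1)/2}/(16D^3)$. So the sum
$$Z=\sum_{i:\,4^{-i-1}<\delta}4^{(D+1)(i+1)}z_i$$
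tends to $0$ faster than any power of $\delta$. For small $\delta$, we have $Z\le\kappa/(4D)$ and all $z_i\le1/4$.

For an event of level $i$, the product in the Moser–Tardos condition is then at least
$$\exp(-2D2^iZ)\ge\sqrt{z_i}\ge2z_i,$$
as required. ∎

### A.3 Proof of Lemma 5

We round one bit at a time, as in Lovász et al. (1986), along alternating trails, as in Gandhi et al. (2006b).

Choose $k$ with $2^k\ge L$. By total unimodularity, round $y$ to multiples of $2^{-k}$, with every entry and vertex sum rounded up or down. This changes each row sum by $O(1/L)$.

Suppose all entries are multiples of $2^{-i}$, where $i\ge1$. Consider the edges whose entries are odd multiples. Pair them up at each vertex, leaving at most one unpaired. They decompose into trails, and the closed trails have even length. Along each trail, alternately add and subtract $2^{-i}$, with an independent uniform initial sign.

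All entries become nonnegative multiples of $2^{-i+1}$. A vertex sum changes only if the vertex is an end of a trail. That sum is an odd multiple of $2^{-i}$, so it stays at most $1$, and sums equal to $1$ never change.

Each sign affects at most two vertex sums, and each vertex sum depends on at most one sign. By Lemma 4, we can choose the signs so that every row sum changes by $2^{-i}\cdot o(1)$. Sum over $i=k,\dots,1$. ∎

### A.4 Proof of Lemma 6

The proof is a semi-random construction in the spirit of Kahn (1996), with one stage for each edge length.

**Setup.** Let $\theta=10^{-4}$ and $\Lambda=52/\theta^2$. Apply Fact 3 to the values $(1-\theta/2)\Lambda y_e/p_e$. Then discard the edges shorter than $1/n$, where $n$ is the number of vertices. This removes load at most $1$ per vertex. We obtain a subgraph with all loads in $[(1-\theta)\Lambda,\Lambda]$. On it, redefine $y_e=p_e/\Lambda$.

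Write the lengths as $s4^{-j}$, with a common $s\in[1,4)$, and call $j$ the *level* of the edge. There are $O(\log n)$ levels. By choosing $\tau$ small, we ensure that all levels are at least a sufficiently large constant $j_0$.

Shorten the given interval to an interval $I$ whose length is a multiple of $s2^{-j_0}$, with $|I|\ge51(1-\theta)$. Partition $I$ into *level-$j$ cells* of length $s2^{-j}$. There are at least $2^j$ such cells, and each has room for $2^j$ consecutive level-$j$ edges.

Let $y_v(j)$ be the weight of the level-$j$ edges at $v$. For $j\ge j_0$, define
$$f_j=2^{-\lfloor j/32\rfloor},\qquad a_v(j)=(1-2\theta)y_v(j)+f_j,\qquad r_v(j)=1-\sum_{j_0\le i<j}a_v(i).$$
For large $j_0$, we have $\sum_jf_j\le\theta$, so $r_v(j)\ge\theta$.

**Claiming Cells.** In stage $j=j_0,j_0+1,\dots$, each vertex $v$ considers the level-$j$ cells not contained in a cell it has already claimed. It claims each independently with probability $a_v(j)/r_v(j)$. For $t\in I$, let
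$$\phi_v^j(t)=\frac{\mathbf 1[v\text{ has not claimed }t\text{ before stage }j]}{r_v(j)},\qquad\psi_v^j(t)=\frac{\mathbf 1[v\text{ claims }t\text{ in stage }j]}{a_v(j)} .$$
We have $\phi_v^{j_0}=1$. Given the earlier stages, both $\phi_v^{j+1}(t)$ and $\psi_v^j(t)$ have expectation $\phi_v^j(t)\le1/\theta$. Both are at most $1/f_j$, and both are constant on level-$j$ cells.

Fix the outcome of stage $j$ by Lemma 4, with $D=2$ and $\delta=2^{-j}$. Use the following sums, scaled by $f_j$ or $f_j^2$ so that their terms take values in $[0,1]$.

1. For each vertex $v$, level-$j$ cell $C$, and level $i>j$: the sum of $y_{uv}\phi_u^{j+1}(C)$ over the level-$i$ edges $uv$.
2. For each $v$ and $C$: the sum of $y_{uv}\psi_u^j(C)$ over the level-$j$ edges $uv$.
3. For each $v$: the averages of $\phi_v^{j+1}$ and $\psi_v^j$ over $I$.
4. For each level-$j$ edge $uv$: the average of $\psi_u^j\psi_v^j$ over $I$.

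All weights are at most $2^{-j}$. A vertex has at most $\Lambda4^j$ level-$j$ edges. So one random choice affects total weight at most $2+\Lambda2^j\le\delta^{-2}$, and the lemma applies.

For a sum of type 1 or 2 over level-$i$ edges, the error in stage $j$ is at most $2^{j/32}(2^{-j/8}y_v(i)+4\cdot2^{-i})$. Adding the errors of all stages up to $j$ gives
$$\Big|\sum_{uv\text{ of level }j}y_{uv}\psi_u^j(C)-y_v(j)\Big|\le y_v(j)\sum_{k\ge j_0}2^{-3k/32}+4j\,2^{-31j/32}\le\theta a_v(j).\tag{4}$$
The last step holds for large $j_0$, since $a_v(j)\ge\max\{y_v(j)/2,\,f_j\}$.

For type 3, the error in stage $j$ is at most $5\cdot2^{-3j/32}$. For type 4, it is at most $5\cdot2^{-j/16}$. Hence, for large $j_0$,
$$\operatorname{avg}\psi_v^j\ge1-\theta,\qquad\operatorname{avg}\psi_u^j\psi_v^j\le\theta^{-2}+1.\tag{5}$$

**Filling the Cells.** Fractionally assign a level-$j$ edge $e=uv$ to each level-$j$ cell $C$, with value
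$$z_{e,C}=(1-4\theta)\,|C|\,\psi_u^j(C)\psi_v^j(C)/\Lambda .$$
By (5), the total for $e$ is at most $51(\theta^{-2}+1)/\Lambda\le1$.

If $v$ claims $C$, then (4) bounds the total length assigned to $v$ in $C$ by
$$(1-4\theta)\Big(\frac1{1-2\theta}+\theta\Big)|C|\le(1-\theta)|C|.$$
Round each level by Fact 3. The length for each pair $(v,C)$ changes by at most $4\cdot2^{-j}|C|\le\theta|C|$. So the edges assigned to $C$ form a bipartite graph of maximum degree at most $2^j$. By König's edge-coloring theorem, they can be scheduled in $C$. The cells claimed by a vertex are disjoint, so the combined schedule is feasible.

Finally, by (4) and (5), the fraction of $I$ in which $v$ is busy is at least
$$\sum_j\Big[(1-4\theta)(1-\theta)\big(y_v(j)-\theta a_v(j)\big)-4\cdot2^{-j}\Big]\ge(1-5\theta)(1-2\theta)-\theta\ge1-8\theta .$$
Its busy time is therefore at least $51(1-\theta)(1-8\theta)>50.9$. ∎
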